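\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Spf}{Spf}

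\title{A Lefschetz theorem for proper rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper rigid analytic space need not contain any compact curve, so its
fundamental group cannot be studied through hyperplane sections. We construct a
substitute for every connected smooth proper rigid space $X$ in characteristic
zero, with no hypothesis on its reduction. It is a smooth curve without boundary
over a larger field which surjects onto the \'etale fundamental group of $X$ and
is compact modulo semilinear automorphisms over $X$. As an application we find
one curve of finite genus on which every connected covering of $X$ of degree $n$
stays connected and has genus $O(n)$, however wild its ramification. We do not
decide whether the fundamental group of $X$ is finitely generated.
\textbf{2020 MSC:} 14G22, 14F35, 14H30.
\end{abstract}

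\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We study the \'etale fundamental group of proper rigid spaces which are not
assumed to be algebraic. For a smooth projective variety $V$ the basic tool is a
general linear section $D\subset V$ of dimension one. Every connected finite
\'etale covering of $V$ remains connected over $D$, and by the Riemann--Hurwitz
formula its genus there grows linearly with the degree. Restriction to curves and
Riemann's existence theorem are the two ingredients in Grothendieck's proof that
$\pi_1(V)$ is topologically finitely generated \cite[Exp.~X]{SGA1}.

Much less is known for a smooth proper rigid space $X$ over $\mathbb C_p$.
Scholze \cite{Sch} proved that its \'etale cohomology with finite coefficients is
finite. Achinger, H\"ubner, Lara and Stix \cite{AHLS} record the expectation,
which they learned from Zavyalov, that $\pi_1(X)$ is finitely generated. They
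prove this for the tame quotient by passing to the logarithmic special fibre of a
formal model. Coverings which are wildly ramified along the special fibre are
invisible to that method. Linear sections are not available either: a
sufficiently general analytic torus $\mathbb G_m^2/\Lambda$ contains no compact
curve. Even the special fibre of a model need not be projective, as Hopf surfaces
show (see \cite{HL}).

Our first result provides a curve which can take the place of a linear section.
Let $C$ be a complete algebraically closed non-archimedean field of
characteristic zero. Suppose that $F/C$ is a complete extension and that $T$ is a
rigid space over $F$ with a morphism to $X_F$. By a \emph{symmetry} of $T$ we mean
an automorphism of $T$ which covers an isometric automorphism of $F/C$ and
commutes with the map $T\to X$. We say that $T$ is \emph{cocompact} if it is
covered by the translates of one quasi-compact open subspace under symmetries.
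The following theorem combines Proposition~\ref{prop:curve} and
Theorem~\ref{thm:connected}.

\begin{theorem}\label{thm:A}
Let $X$ be a connected smooth proper rigid space over $C$ of dimension at least
two. There are a complete algebraically closed extension $F/C$, a connected
smooth separated curve $T$ over $F$ without boundary, and a morphism $T\to X_F$
with the following properties.
\begin{enumerate}[(i)]
\item The curve $T$ is cocompact.
\item There is a quasi-compact open subspace $T'\subset T$ such that, for every
connected finite \'etale covering $Y\to X$, the pullbacks $Y_{T'}$ and $Y_T$ are
connected. In particular $\pi_1(T)\to\pi_1(X)$ is surjective.
\end{enumerate}
\end{theorem}

Every numerical invariant of $Y_T\to T$ is preserved by the symmetries, so the
maximum principle applies to it as if $T$ were compact. This restores the
Riemann--Hurwitz estimate (Theorem~\ref{thm:genus}). Recall that a \emph{wide
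open curve} is the complement of a finite non-empty set of disjoint closed discs
in a smooth connected projective curve. Its genus is the genus of that projective
curve.

\begin{theorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A} there are a wide open curve $U\subset T$
and a constant $c$ such that, for every connected finite \'etale covering
$Y\to X$ of degree $n$, the curve $Y_U$ is connected of genus at most $cn$.
\end{theorem}

This is a global statement. If $X$ is replaced by the $p$-adic open unit disc,
the corresponding bound on Euler characteristics fails even on a smaller disc
(Remark~\ref{rem:disc}).

These results stop short of the finite generation of $\pi_1(X)$. They carry the
reduction to curves over to the rigid setting, but we have no replacement for
Riemann's existence theorem on $T$. The question in \cite{AHLS} is not settled
here.

Let us describe the construction. We choose a formal model whose special fibre
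has projective components and take a generic curve in each component. Wherever a
curve runs into another component, we continue it by a new generic curve. The
process never ends and produces an infinite tree of curves. Additional branches
make the normal bundle so positive that the tree lifts to the generic fibre. This
device is due to Graber, Harris and Starr \cite{GHS}, and it rests on the
description of normal bundles of nodal curves in \cite{HH}. They attach rational
curves, which our special fibre may not contain. In an infinite tree this does not
matter, since every new branch receives branches of its own. Finally, all choices
are generic, so the tree looks the same from each of its vertices up to a field
automorphism. We lift it generically as well, and the symmetry survives.

Section~\ref{sec:models} collects what we need about formal models.
Section~\ref{sec:tree} constructs the tree, its automorphisms and its normal
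bundle. The tree is lifted in Section~\ref{sec:lift}, and the connectedness of
coverings is proved in Section~\ref{sec:connected}. Section~\ref{sec:genus}
deduces the genus bound with the help of the Riemann--Hurwitz formula of Cohen,
Temkin and Trushin \cite{CTT}.

\medskip
\textbf{Notation and conventions.} We write $\cO$ for the valuation ring of $C$
and $k$ for its residue field, which may have any characteristic. Throughout, $X$
is connected, smooth and proper over $C$, of dimension $d\ge 2$. Formal models
are flat and locally of topologically finite presentation. A point of an
irreducible variety is \emph{generic} over a field if it lies over the generic
point of the variety over that field. Coverings are non-empty.

We use Bertini's theorem in the following form \cite[Th\'eor\`eme 6.3]{Jou}. Let
$V$ be an irreducible $k$-variety with a finite map to a projective space. Then
the preimage of the generic linear subspace of codimension less than $\dim V$ is
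geometrically irreducible. If $V$ is reduced and the map is an embedding, the
generic linear sections of the smooth locus of $V$ are smooth.

\section{Preliminaries on Formal Models}\label{sec:models}

Semistable models of $X$ are not known to exist, and we do not need them. This
section provides the weaker models that we use, together with two connectedness
statements.

The special fibre of any model of $X$ is proper \cite{Tem00} and has pure
dimension $d$. If $\fX$ is a model and $Y\to X$ is finite with $Y$ reduced, then
the power-bounded functions on $Y$ define a model $\fY$ which is finite over
$\fX$ and has reduced special fibre (\cite[\S6.4]{BGR}, \cite[\S1]{BLR}). We call
it the \emph{normalization} of $\fX$ in $Y$.

For a pseudo-uniformizer $t$ with $|t|$ close to $1$, the map $\cO/t\to k$ has a
section. Indeed, an algebraically closed valued field of equal characteristic
contains a copy of its residue field, and this applies to $C$ or to its tilt. We
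fix such a section. As $|t|$ tends to $1$, the rings $\cO/t$ have colimit $k$.
Hence a model $\fX$ of $X$ with special fibre $X_0$ satisfies
\begin{equation}\label{eq:constant}
\fX\otimes_{\cO}\cO/t\;\cong\;X_0\otimes_k\cO/t
\end{equation}
once $|t|$ is close enough to $1$.

\begin{lemma}\label{lem:model}
There is a model of $X$ whose special fibre is reduced and has projective
irreducible components.
\end{lemma}

\begin{proof}
Start with any model, with special fibre $X_0$. Consider pairs $(\fX',S)$, where
$\fX'$ is obtained from this model by a sequence of admissible blow-ups and
$S\subset X_0$ is closed, such that every integral closed subscheme of the
special fibre of $\fX'$ whose image is not contained in $S$ is projective. We may
start with $S=X_0$, and we show how to lower $\dim S$.

For each irreducible component $Z$ of $S$, Chow's lemma \cite[5.7.14]{RG} gives a
non-zero ideal $\cJ_Z\subset\cO_Z$ whose blow-up $\widetilde Z$ is projective. By
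\eqref{eq:constant} it is the image of a finitely generated open ideal on the
original model. Let $\fX''\to\fX'$ be the blow-up of the product of the pullbacks
of these ideals, and let $S'$ be the union of the zero loci of the $\cJ_Z$.

Let $W$ be an integral closed subscheme of the special fibre of $\fX''$ whose
image is not contained in $S'$. If the image is not contained in $S$, then $W$ is
projective over its image in $\fX'$, which is projective. Otherwise $W$ maps into
some $Z$. The ideal $\cJ_Z\cO_W$ is locally principal and non-zero, so the
projective morphism $W\to Z$ factors through $\widetilde Z$. Again $W$ is
projective. Thus $(\fX'',S')$ is a pair of the same kind.

After finitely many steps $S$ is empty. Normalizing in $X$ is a finite operation,
so the components remain projective.
\end{proof}

\begin{lemma}\label{lem:conn}
\begin{enumerate}[(i)]
\item Let $\fY$ be a formal model, over any complete non-archimedean field, with
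reduced special fibre. Then specialization induces a bijection between the
connected components of its generic and special fibres.
\item Suppose moreover that $\fY$ is a model of a connected smooth quasi-compact
space of dimension $d$ over $C$, with special fibre $Y_0$. If $S\subset Y_0$ is
closed of dimension at most $d-2$, then $Y_0\setminus S$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
As the special fibre is reduced, the functions on $\fY$ are exactly the
power-bounded functions on its generic fibre \cite[Proposition 1.1]{BLR}.
Idempotents are power-bounded and lift uniquely from the special fibre. This
proves (i).

For (ii) we show that every idempotent on $Y_0\setminus S$ extends to $Y_0$.
Since $Y_0$ has pure dimension $d$, extensions are unique. So we may assume that
$\fY=\Spf B^\circ$ is affine, and we may enlarge $S$ within dimension $d-2$.
Choose a Noether normalization
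$C\langle x\rangle=C\langle x_1,\dots,x_d\rangle\subset B$. Then $B$ is a
projective $C\langle x\rangle$-module, and $Y_0\to\mathbb A^d_k$ is finite. We
may assume that $S$ is the preimage of the zero locus of a regular sequence
$\bar f,\bar g\in k[x]$. Lift their images in $(\cO/t)[x]$ to
$f,g\in\cO\langle x\rangle$. The sequence
\[
0\to\cO\langle x\rangle\to\cO\langle x,f^{-1}\rangle\oplus
\cO\langle x,g^{-1}\rangle\to\cO\langle x,(fg)^{-1}\rangle
\]
is exact modulo $t$, by base change from $k$. Its terms are complete and
torsion-free, so it is exact. Tensoring with $B$ shows that every function on the
generic fibre of $\fY\setminus S$ extends uniquely to an element of $B$. Apply
this to the lift of the given idempotent.
\end{proof}

From now on we fix a model $\fX$ as in Lemma~\ref{lem:model}, with special fibre
$X_0$, and an isomorphism \eqref{eq:constant}.

\section{Trees of Curves in the Special Fibre}\label{sec:tree}

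In this section we construct a field $k'/k$ and a connected curve $D$ over $k'$,
with infinitely many projective components, which maps to $X_0$. We show that it
has many automorphisms and that it is unobstructed.

Let $X_a$, $a\in A$, be the irreducible components of $X_0$. Let $Z_j$, $j\in J$,
be the irreducible subvarieties of dimension $d-1$ which lie in at least two
components, and put $A_j=\{a : Z_j\subset X_a\}$. Near the generic point of $Z_j$
let $\fq$ be the ideal of $Z_j$, let $\fp_a$ be the ideal of $X_a$, and let
$\fc_a=\bigcap_{b\in A_j,\,b\ne a}\fp_b$. The local ring at that point has
dimension one. Hence there is an integer $e\ge1$ such that
\begin{equation}\label{eq:e}
\fq^e\subset\fp_a+\fc_a\qquad\text{for all $j\in J$ and $a\in A_j$.}
\end{equation}
By the \emph{jet} of a function at a point $z$ we mean its class modulo
$\fm_z^{e+1}$.

Let $L_a$ be a very ample line bundle on $X_a$ whose sections can have arbitrarily
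prescribed jets at any $|J|+1$ distinct points, and which has degree at least $2$
on each $Z_j\subset X_a$. A high power of an ample bundle will do. Put
$P_a=H^0(X_a,L_a)^{d-1}$, viewed as an affine space. Trivialize $L_a$ near the
generic point of each $Z_j\subset X_a$.

Choose pairwise disjoint smooth dense open subsets $Z_j^\circ\subset Z_j$ which
meet only the components $X_a$ with $a\in A_j$. We take them so small that the
trivializations and \eqref{eq:e} are valid along $Z_j^\circ$, and that the jets of
functions on $X_0$, and on each of these $X_a$, form vector bundles over
$Z_j^\circ$.

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{germ of type $j$} is a pair $(z,f)$, where $z\in Z_j^\circ$ and $f$
is a $(d-1)$-tuple of jets of functions on $X_0$ vanishing at $z$. For $a\in A_j$,
an element $s\in P_a$ \emph{matches} the germ if its jet at $z$ is $f|_{X_a}$.
\item A \emph{core} consists of a germ $(z_j,f_j)$ of each type $j$ and of
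elements $s_a\in P_a$ for all $a$, such that $s_a$ matches $(z_j,f_j)$ whenever
$a\in A_j$. We write $D_a\subset X_a$ for the zero scheme of $s_a$.
\end{enumerate}
\end{definition}

The cores form a vector bundle over $\prod_jZ_j^\circ$. In particular they form
an irreducible variety.

\begin{lemma}\label{lem:core}
For a generic core and every $a\in A$ the following hold.
\begin{enumerate}[(i)]
\item The element $s_a$ is generic in $P_a$, and the field of the core is
separable over $k(s_a)$.
\item For $a\in A_j$, the scheme $D_a\cap Z_j$ is finite \'etale of degree at
least $2$ and lies in $Z_j^\circ$.
\item The curve $D_a$ is geometrically integral, and its image in $X_0$ consists
of points of codimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic element of $P_a$ defines a generic linear section of $X_a$. This
section avoids every closed $k$-subvariety of dimension at most $d-2$, and it
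satisfies (ii) by Bertini's theorem. To complete such an element to a core, one
first chooses the points $z_j$, in $D_a\cap Z_j$ if $a\in A_j$ and in $Z_j^\circ$
otherwise. The remaining data then form an affine space. So the map from cores to
$P_a$ has non-empty smooth generic fibre, which gives (i).

It remains to see that $D_a$ is geometrically integral. It is geometrically
irreducible and generically smooth by Bertini's theorem. A reduced scheme is
Cohen--Macaulay in codimension one, and this property is stable under extension of
the ground field. Hence $D_a$ is cut out by a regular sequence in a
Cohen--Macaulay scheme, and it has no embedded points over any field.
\end{proof}

Choose $c_0\ge1$ which bounds the length of $\cO_{X_a,z}/\fm_z^e$ for all
$z\in Z_j^\circ$ and $a\in A_j$, and put $c_1=(|J|+1)c_0$. Then choose
$m=(d-1)m'$ with $m'\geq 1$ and
\begin{equation}\label{eq:m}
m'>2p_a(D_a)-2+c_1\qquad\text{for all $a$,}
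\end{equation}
where $p_a(D_a)$ is the arithmetic genus for a generic core.

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{block} is a core together with points $p_{a,1},\dots,p_{a,m}$ on
each $D_a$. Its \emph{ports} are these points and, for $a\in A_j$, the points of
$D_a\cap Z_j$ other than $z_j$. A port is regarded as a point of the
corresponding $D_a$.
\item A \emph{joint of type $(a,i)$} is a pair of blocks with the same point
$p_{a,i}$.
\item A \emph{joint of type $j$} is a germ $(z,f)$ of type $j$ together with
blocks $B_a$, $a\in A_j$, such that $s_a(B_a)$ matches $(z,f)$ and
$z\ne z_j(B_a)$.
\end{enumerate}
\end{definition}

Only generic blocks and joints will occur, so we freely shrink all parameter
spaces to dense open subsets. By Lemma~\ref{lem:core}(iii) the blocks then form an
irreducible variety $\cB$.

\begin{lemma}\label{lem:joint}
The joints of a given type $\theta$ form an irreducible variety $\cJ_\theta$, and
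each block of a generic joint is generic. Given a generic block and one of its
ports, the ways to complete them to a joint at that port form a geometrically
integral variety of dimension $\dim\cJ_\theta-\dim\cB$. Its generic point is a
generic joint.
\end{lemma}

\begin{proof}
First forget all points $p_{a,i}$ except the one at which a joint of type $(a,i)$
is formed. Once the positions of the remaining points are fixed, the conditions on
jets and sections are linear. They are independent, because each $s_a$ is
constrained at no more than $|J|+1$ points. Hence the joints form a vector bundle
over an irreducible space of positions, and so do the cores with a port of given
kind. For the same reason, the completions of a given core and port form a bundle
of affine spaces over a geometrically integral space of positions.

Every generic core has ports of each kind by Lemma~\ref{lem:core}(ii). So all
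projections from joints to cores are dominant. Restoring the forgotten points
amounts to taking fibre products with families of geometrically integral curves.
The dimension is as stated, since a generic block has finitely many ports.
\end{proof}

We now build the tree. Start with a generic block $B_0$. Take a port which is not
yet used, and complete it to a joint which is generic over the field generated by
all earlier choices and by the port. This creates new blocks with new ports.
Repeat, in such an order that every port is eventually used. The blocks and joints
are the vertices of a locally finite bipartite tree. Let $k'$ be the field
generated over $k$ by all their coordinates.

Each step adjoins a port, which is separable algebraic, and then a generic point
of a geometrically integral variety. Therefore $k'$ has a separating transcendence
basis over $k$, and $k'$ is separable over $k(s_a(B_0))$ for every $a$.

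\begin{proposition}\label{prop:homog}
For every block $B$ of the tree there is an automorphism $\sigma$ of $k'/k$ which
induces an automorphism of the tree taking $B_0$ to $B$. In particular $k'$ is
separable over $k(s_a(B))$ for every $a$.
\end{proposition}

\begin{proof}
Call a sequence of distinct joints \emph{outward from $B$} if each of them
contains $B$ or a block of an earlier one. We claim that each joint of such a
sequence is a generic completion over the field generated by $B$, the earlier
joints and the relevant port.

It suffices to treat finite sequences. We may extend the sequence until it
consists, in some order, of the first $r$ joints of the original construction,
with $r$ so large that $B$ occurs among their blocks. If these joints have types
$\theta_1,\dots,\theta_r$, they generate a field of transcendence degree
\[
\dim\cB+\sum_{i=1}^r(\dim\cJ_{\theta_i}-\dim\cB).
\]
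All blocks of the tree are generic over $k$. So by Lemma~\ref{lem:joint}, in the
new order a joint of type $\theta$ raises the transcendence degree by at most
$\dim\cJ_\theta-\dim\cB$. Equality must hold at every step, which proves the
claim.

Choose an isomorphism $\sigma\colon\overline{k(B_0)}\to\overline{k(B)}$ over $k$
taking $B_0$ to $B$. Suppose that it has been extended to the algebraic closure of
the field of the first $r$ joints, and that it takes these to a sequence outward
from $B$. It then matches the unused ports on the two sides bijectively. The next
joint sits at an unused port $z$. By the claim, the joint of the tree at
$\sigma(z)$ is also a generic completion. As the variety of completions is
geometrically integral, $\sigma$ extends so as to take the first joint to the
second. By induction on the distance from $B$, every joint is eventually in the
image. Hence $\sigma$ restricts to an automorphism of $k'$.
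\end{proof}

\begin{definition}
Let $D$ be the $k'$-scheme obtained from the curves $D_a(B)$, for all blocks $B$
and all $a$, by identifying the following \emph{special points}:
\begin{itemize}
\item in each block and for each $j$, the points $z_j$ on the $D_a$ with
$a\in A_j$;
\item for each joint, the ports at which it is formed.
\end{itemize}
Near a special point, $D$ has the scheme structure of the reduced union in
$X_{0,k'}$ of the curves which are identified there.
\end{definition}

Thus $D$ is connected, reduced, separated and locally of finite type, and the map
$D\to X_{0,k'}$ is locally on $D$ an immersion. The automorphisms in
Proposition~\ref{prop:homog} induce semilinear automorphisms of $D$ over $X_0$.

\begin{lemma}\label{lem:lci}
Locally, $D$ is cut out in $X_{0,k'}$ by a regular sequence of length $d-1$. At a
special point, the scheme-theoretic intersection of one component of $D$ with the
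union of the others has length at most $c_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}(iii), $X_{0,k'}$ is Cohen--Macaulay along $D$. A point of
$D$ which is not special lies on only one $X_a$, and there $s_a$ is the required
sequence. At a joint of type $(a,i)$ two smooth curves meet at a smooth point of
$X_{0,k'}$ with distinct tangents, so both assertions are clear.

At any other special point $z$ we have a germ $(z,f)$ of some type $j$ and, for
each $a\in A_j$, exactly one curve $V(s_a)\subset X_a$ with $s_a$ matching the
germ. Work in the local ring of $X_{0,k'}$ at $z$, with maximal ideal $\fm$, and
lift $f$ to this ring. Lemma~\ref{lem:core}(ii) gives $\fm=\fq+(f)$. With
\eqref{eq:e} we get
\[
\fm^e\subset(f)+\fp_a+\fc_a,\qquad \fm^{e+1}\subset\fm\cdot(f)+\fp_a+\fc_a .
\]
Hence $s_a\equiv(1+M_a)f+h_a$ modulo $\fp_a$, where $M_a$ is a matrix with entries
in $\fm$ and $h_a$ is a vector with entries in $\fc_a$. Put
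\[
f'=f+\sum_{a\in A_j}(1+M_a)^{-1}h_a .
\]
Since $h_b$ vanishes on $X_a$ for $b\ne a$, the restriction of $f'$ to $X_a$ is
$(1+M_a)^{-1}s_a$. So $V(f')$ is a curve which coincides with $D$ away from $z$.
It follows that $f'$ is a regular sequence. Then $V(f')$ is Cohen--Macaulay, hence
reduced, and it equals $D$ near $z$.

Finally, the other components are contained in $V(\fc_a)$. The first inclusion
above also holds with a lift of $s_a$ in place of $f$, and this gives the bound on
the length.
\end{proof}

Let $\cN$ be the normal bundle of $D\to X_{0,k'}$. It is locally free of rank
$d-1$.

\begin{proposition}\label{prop:normal}
There are sections $\nu_1,\nu_2,\dots$ of $\cN$ which generate $\cN$, and of which
only finitely many are non-zero on each component, such that for every
$k'$-vector space $M$ we have
\[
H^0(D,\cN\otimes_{k'} M)=\prod_i M\nu_i,\qquad H^1(D,\cN\otimes_{k'} M)=0 .
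\]
\end{proposition}

\begin{proof}
Let $E=D_a(B)$ be a component. We first show that, over an algebraic closure of
$k'$,
\begin{equation}\label{eq:van}
H^1(E,\cN|_E\otimes\cI)=0\quad\text{for every ideal $\cI\subset\cO_E$ of colength
at most $c_1$.}
\end{equation}
The bundle $\cN|_E$ is obtained from the normal bundle $L_a^{\oplus(d-1)}|_E$ of
$E$ in $X_a$ by allowing a simple pole at each $p_{a,i}$ in the direction of the
other branch (\cite{HH}, \cite[\S2]{GHS}). The $m$ points and the $m$ directions
are generic over the core of $B$. For $B=B_0$ this holds by construction, because
the differential of the second equation at a joint is unconstrained. For other
blocks it follows from Proposition~\ref{prop:homog}.

The ideals of bounded colength form a proper scheme, so \eqref{eq:van} is an open
condition on points and directions. It is enough to check it for one choice.
Divide the points into $d-1$ groups of $m'$, and use the $i$-th coordinate
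direction on the $i$-th group. The bundle then becomes a sum of line bundles
$\mathcal L$ of degree at least $m'$. By \eqref{eq:m} we have
$\chi(\mathcal L\otimes\cI)>p_a(E)-1=\chi(\omega_E)$. So there is no non-zero map
$\mathcal L\otimes\cI\to\omega_E$, and \eqref{eq:van} follows by duality.

Now number the components $E_1,E_2,\dots$ block by block, going outward from any
block, and put $D^{(r)}=E_1\cup\dots\cup E_r$. The curve $E_r$ meets $D^{(r-1)}$
only at the points $z_j$ of its own block and at the one port through which that
block was reached. By Lemma~\ref{lem:lci}, the kernel of
$\cN|_{D^{(r)}}\to\cN|_{D^{(r-1)}}$ is therefore $\cN|_{E_r}\otimes\cI$ for an
ideal $\cI$ of colength at most $c_1$. So \eqref{eq:van} shows that
$H^1(D^{(r)},\cN)=0$, and that the restriction maps between the
finite-dimensional spaces $H^0(D^{(r)},\cN)$ are surjective.

Choose the $\nu_i$ so that, for each $r$, an initial segment restricts to a basis
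of $H^0(D^{(r)},\cN)$ and the others restrict to zero. The sheaf $\cN\otimes M$ is
the limit of the locally stationary system $\cN|_{D^{(r)}}\otimes M$. This gives
both formulas. Finally, any component can be taken as $E_1$, so the sections of
$\cN|_E$ extend to $D$. They generate $\cN|_E$ by \eqref{eq:van}.
\end{proof}

\section{From the Special Fibre to the Generic Fibre}\label{sec:lift}

By Proposition~\ref{prop:normal} the curve $D$ can be lifted, but an arbitrary
lift has no symmetries. We therefore construct the universal lift and pass to the
Gauss point of its base.

Choose a separating transcendence basis $(x_i)$ of $k'/k$ and give $C(x_i)$ the
Gauss norm. Let $F_0$ be the completion of the unramified extension of its
henselization with residue field $k'$, and let $\cO_0$ be the valuation ring of
$F_0$. The ring $\cO_0/t^n$ is ind-\'etale over a polynomial ring over $\cO/t^n$.
This has two consequences. First, $\cO_0/t=k'\otimes_k\cO/t$. Secondly, by formal
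smoothness, for every automorphism $\sigma$ of $k'/k$ the automorphism
$\sigma\otimes1$ of $\cO_0/t$ lifts to an $\cO$-automorphism of $\cO_0$.

\begin{definition}
Let $R$ be a $t$-adically complete and $t$-torsion-free $\cO_0$-algebra. A
\emph{lift} over $R$ is a compatible system of flat $R/t^n$-schemes with morphisms
to $\fX\otimes R/t^n$, which for $n=1$ is $D\otimes_{k'}R/t$ with the morphism
given by \eqref{eq:constant}.
\end{definition}

By Lemma~\ref{lem:lci} and the deformation theory of regular immersions, a lift is
given locally by lifting the $d-1$ equations of $D$. Lifts have no non-trivial
automorphisms. The local extensions of a lift from $R/t^n$ to $R/t^{n+1}$ form a
torsor under $\cN\otimes R/t$, where a section $\nu$ changes the equations $f$ to
$f+t^n\nu$. So by Proposition~\ref{prop:normal} global extensions exist, and they
form a torsor under $\prod_i(R/t)\nu_i$.

Fix a lift over $\cO_0$. Let $\cA$ be the $t$-adic completion of
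$\cO_0[b_1,b_2,\dots]$. Choose a lift $\fT_\cA$ over $\cA$ which differs modulo
$t^2$ from the fixed lift by $\sum_ib_i\nu_i$. Its local equations can be written
as
\begin{equation}\label{eq:local}
f=f_0+t\sum_ib_i\tilde\nu_i+t^2h .
\end{equation}
Here the sum is finite, $\tilde\nu_i$ is a $(d-1)$-tuple of functions lifting
$\nu_i$, and $f_0$ and the $\tilde\nu_i$ do not involve the variables $b_i$.

\begin{lemma}\label{lem:universal}
Every lift over $R$ is the pullback of $\fT_\cA$ along a unique
$\cO_0$-homomorphism $\cA\to R$.
\end{lemma}

\begin{proof}
A homomorphism is an arbitrary sequence $\beta=(\beta_i)$ in $R$. By
\eqref{eq:local}, the pullback modulo $t^{n+1}$ depends only on $\beta$ modulo
$t^n$. Replacing $\beta$ by $\beta+t^n\varepsilon$ changes the pullback modulo
$t^{n+2}$ by the section $\sum_i\varepsilon_i\nu_i$. This holds for all $n\ge0$.
Hence if the pullback agrees with the given lift modulo $t^{n+1}$, there is
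exactly one correction $\varepsilon$ modulo $t$ which makes it agree modulo
$t^{n+2}$. Now pass to the limit.
\end{proof}

Let $F_1$ be the completed fraction field of $\cA$ for the Gauss norm. Its residue
field is $\kappa=k'(b_1,b_2,\dots)$. Let $\fT$ be the base change of $\fT_\cA$ to
the valuation ring of $F_1$. This is a formal model with special fibre $D_\kappa$,
and we denote its generic fibre by $T_1$. Let $F$ be a completed algebraic closure
of $F_1$, and put $T=(T_1)_F$.

\begin{proposition}\label{prop:curve}
The space $T$ is a smooth separated curve without boundary, and it is cocompact.
\end{proposition}

\begin{proof}
The special fibre $D_\kappa$ is a separated curve with proper components. So $T$
is a separated curve without boundary \cite{Tem00}.

The derivations $\partial/\partial b_i$ extend continuously to the valuation ring
of $F_1$, and hence to the functions on the base change of $\fX$. By
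\eqref{eq:local} we have $\partial f/\partial b_i\equiv t\tilde\nu_i$ modulo
$t^2$. Since the $\nu_i$ generate $\cN$, near each point of $T_1$ some $d-1$ of
the vectors $\partial f/\partial b_i$ form an invertible matrix. Therefore the
entries of $f$ are part of a regular system of parameters of $X_{F_1}$ at every
classical point of $T_1$. Thus $T_1$ is regular, and it is smooth because $F_1$
has characteristic zero.

Let $B$ be a block, take $\sigma$ as in Proposition~\ref{prop:homog}, and lift it
to $\cO_0$. Extend it to $\cA$ by fixing the $b_i$. As $\sigma^*D\cong D$ over
$X_{0,k'}$, the pullback $\sigma^*\fT_\cA$ is again a lift over $\cA$, and it
again has the universal property of Lemma~\ref{lem:universal}. Two universal lifts
differ by an automorphism of $\cA$. We obtain an automorphism of $\fT_\cA$ over
$\fX$ which covers an $\cO$-automorphism of $\cA$ and permutes the components of
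$D$ in the same way as $\sigma$.

Every $\cO$-automorphism of $\cA$ preserves the Gauss norm, so it extends to $F_1$
and then to $F$. Hence the symmetries of $T$ which come from $\fT$ permute the
blocks transitively. Any quasi-compact open subscheme of $\fT$ containing all
curves of $B_0$ therefore gives an open subspace whose translates cover $T$.
\end{proof}

\section{Connectedness of Coverings}\label{sec:connected}

We now prove the second part of Theorem~\ref{thm:A}. A wildly ramified covering
has inseparable reduction, so its restriction to $D$ is in general not
geometrically reduced. It is nevertheless reduced over $\kappa$, and so is the
self-product of a suitable open part. The reason is the following lemma.

\begin{lemma}\label{lem:sep}
Let $E$ be a component of $D_\kappa$ which lies in $X_a$. Then $\kappa(E)$ is a
separable extension of $k(X_a)$, and $\kappa(E\times_\kappa E)$ is a separable
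extension of $k(X_a\times X_a)$.
\end{lemma}

\begin{proof}
Let $s\in P_a$ be the equation of $E$. The variety of triples $(s',x,x')$ with
$x\ne x'$ and $s'(x)=s'(x')=0$ is a vector bundle over the complement of the
diagonal in $X_a\times X_a$. Since $s$ is generic, its function field is that of
$V(s)\times V(s)$ over $k(s)$. This field is therefore purely transcendental over
$k(X_a\times X_a)$. By Proposition~\ref{prop:homog}, $\kappa$ is separable over
$k(s)$. This proves the second assertion, and the first is proved in the same way
with a single point.
\end{proof}

Fix a connected quasi-compact open subscheme $\fT'\subset\fT$ which contains all
curves of $B_0$. Let $T_1'$ be its generic fibre, and put $T'=(T_1')_F$.

\begin{theorem}\label{thm:connected}
The curve $T$ is connected. If $Y\to X$ is a connected finite \'etale covering,
then $Y_{T'}$ is connected, and so is $Y_U$ for every connected open subspace
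$U\subset T$ containing $T'$.
\end{theorem}

\begin{proof}
Let $\fY$ be the normalization of $\fX$ in $Y$. Let $Y_0$ be its special fibre,
with irreducible components $Y_i$. Each $Y_i$ is finite and surjective over some
$X_{a(i)}$. Consider the formal scheme $\fY\times_\fX\fT$, whose special fibre is
$W=Y_0\times_{X_0}D_\kappa$.

We first show that it is a model with reduced special fibre. By
Lemma~\ref{lem:core}(iii), the image of $W$ in $Y_0$ consists of points of
codimension at most one. Since $Y_0$ is reduced, $Y_{0,\kappa}$ is
Cohen--Macaulay along $W$. The scheme $W$ is finite over $D_\kappa$ and is locally
cut out in $Y_{0,\kappa}$ by $d-1$ equations, so these form a regular sequence.
Hence $W$ is Cohen--Macaulay of pure dimension one, and $\fY\times_\fX\fT$ is flat
over the valuation ring of $F_1$. The local rings of $W$ at its generic points are
localizations of rings $k(Y_i)\otimes_{k(X_{a(i)})}\kappa(E)$. These are reduced
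by Lemma~\ref{lem:sep}. So $W$ is reduced.

Next we show that $Y_{T_1'}$ is connected. Put
$W_i=Y_i\times_{X_{a(i)}}D_{a(i)}(B_0)_\kappa$. This is a closed subscheme of $W$,
and it is geometrically irreducible by Bertini's theorem. Suppose that
$Y_i\cap Y_{i'}$ contains an irreducible subvariety of dimension $d-1$, and let
$Z$ be its image in $X_0$. If $a(i)=a(i')$, then $Z$ meets the linear section
$D_{a(i)}(B_0)$. If $a(i)\ne a(i')$, then $Z=Z_j$ for some $j$, and the two curves
of $B_0$ in question are glued at the point $z_j\in Z_j$. In both cases $W_i$
meets $W_{i'}$. So $\bigcup_iW_i$ is connected by Lemma~\ref{lem:conn}(ii).

By Lemma~\ref{lem:conn}(i), the space $T_1'$ is connected, and all points
specializing to $\bigcup_iW_i$ lie in one connected component of $Y_{T_1'}$. These
include all points over the point of $T_1'$ which specializes to the generic point
of a given curve of $B_0$. Every connected component of the finite \'etale
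covering $Y_{T_1'}$ surjects onto $T_1'$, so there is only one.

Now we pass to $F$. A connected space with a non-empty geometrically connected
open subspace is geometrically connected, so it is enough to find such a subspace.
Fix $i$, write $a=a(i)$ and $E=D_a(B_0)_\kappa$, and let $W^\circ\subset W_i$ be a
non-empty affine open subscheme which is also open in $W$. Let $V$ be the generic
fibre of the corresponding formal open subscheme. The scheme
$W^\circ\times_\kappa W^\circ$ is irreducible and Cohen--Macaulay. Its generic
local ring is a localization of
\[
k(Y_i\times Y_i)\otimes_{k(X_a\times X_a)}\kappa(E\times_\kappa E),
\]
which is reduced by Lemma~\ref{lem:sep}. So $V\times_{F_1}V$ is connected by
Lemma~\ref{lem:conn}(i). Then the ring of functions on $V$ contains no non-trivial
finite extension of $F_1$, which means that $V$ is geometrically connected. Hence
$Y_{T'}$ is connected.

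Taking $Y=X$ and letting $\fT'$ grow shows that $T$ is connected. Finally, every
component of $Y_U$ surjects onto $U$ and so meets $Y_{T'}$.
\end{proof}

\section{Application: The Genus of Coverings}\label{sec:genus}

In this section we regard $T$ as a Berkovich curve and deduce
Theorem~\ref{thm:B}. We use the discriminant of a covering as a function on the
skeleton. Its convexity on annuli goes back to L\"utkebohmert \cite{Lut}.

Let $\Gamma$ be the group of those symmetries of $T$ which come from
automorphisms of $\fT$. Let $S\subset T$ be the smallest semistable vertex set
containing the points which specialize to generic points of the special fibre. It
exists by the stable modification theorem \cite{Tem10}; see also \cite{Duc}. Thus
$S$ is locally finite, and its complement is a disjoint union of open discs and
annuli. Let $\Sigma$ be the associated skeleton and $\tau\colon T\to\Sigma$ the
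retraction. Then $\Sigma$ is a connected locally finite metric graph, on which
$\Gamma$ acts by isometries. By the proof of Proposition~\ref{prop:curve} there
are finitely many orbits of vertices and of edges.

Call $U\subset T$ \emph{standard} if $U=\tau^{-1}(\Omega)$, where
$\Omega\subset\Sigma$ is open, connected and relatively compact, with boundary
points of type $2$. Such a $U$ is a wide open curve, and its preimage in a finite
\'etale covering of $T$ is a finite union of wide open curves. For a wide open
curve of genus $g$ with $r$ ends put $\chi=2-2g-r$, and extend $\chi$ additively
to finite disjoint unions.

Let $Y\to X$ be a finite \'etale covering of degree $n$. For $x\in\Sigma$ put
\[
\Delta(x)=-\sum_{y\mapsto x}[\mathcal H(y):\mathcal H(x)]\,\log\delta_y ,
\]
where $y$ runs over the points of $Y_T$ above $x$, and $\delta_y\in(0,1]$ is the
different of the extension of completed residue fields. The function $\Delta$ is
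continuous and piecewise linear, and the Riemann--Hurwitz formula for wide open
curves \cite[\S4.5]{CTT} states that
\begin{equation}\label{eq:RH}
\chi(Y_U)=n\chi(U)-\sum_{\epsilon}\partial_\epsilon\Delta
\end{equation}
for every standard $U$. Here $\epsilon$ runs over the ends of $U$, and
$\partial_\epsilon\Delta$ is the outward slope of $\Delta$ along $\epsilon$. Since
symmetries commute with $T\to X$, they lift to $Y_T$. Hence $\Delta$ is
$\Gamma$-invariant.

\begin{proposition}\label{prop:slopes}
There is a constant $c$, independent of $Y$, such that all slopes of $\Delta$ on
$\Sigma$ have absolute value at most $cn$.
\end{proposition}

\begin{proof}
All constants below depend only on $T$ and $\Gamma$. If $U$ is an annulus inside
an edge, then every component of $Y_U$ has at least two ends, so
$\chi(Y_U)\le0=\chi(U)$. By \eqref{eq:RH}, $\Delta$ is convex on each edge.

Let $x$ be a vertex. Let the edges leaving $x$ have lengths $l_1,\dots,l_r$ and
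other endpoints $x_1,\dots,x_r$, where loops are counted twice. Let $\alpha_i$ be
the outgoing slope of $\Delta$ at $x$ along the $i$-th edge. Apply \eqref{eq:RH}
to a small standard neighbourhood $U$ of $x$. As $Y_U$ has at most $n$ components,
we have $\chi(Y_U)\le 2n$. There are finitely many orbits of vertices, so
\begin{equation}\label{eq:sum}
\alpha_1+\dots+\alpha_r\ge-c_2n .
\end{equation}

By invariance, $\Delta$ attains a maximum on $S$, say at $x_0$. Put
$u=\Delta(x_0)-\Delta$. Then $u\geq 0$ on $S$, and $u$ vanishes on $\Gamma x_0$.
Convexity gives
\begin{equation}\label{eq:upper}
\alpha_i\le\frac{u(x)-u(x_i)}{l_i}.
\end{equation}
Together with \eqref{eq:sum} this yields
\[
\sum_i\frac{u(x_i)}{l_i}\le u(x)\sum_i\frac1{l_i}+c_2n .
\]
All terms on the left are non-negative. Therefore $u(x')\le c_3(u(x)+n)$ for any
two adjacent vertices $x$ and $x'$. Every vertex is joined to $\Gamma x_0$ by a
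path with at most $|\Gamma\backslash S|$ edges. It follows that $u\le c_4n$ on all
of $S$.

Now \eqref{eq:upper} bounds each $\alpha_i$ from above by a constant times $n$,
and then \eqref{eq:sum} bounds it from below in the same way. By convexity, the
slopes inside an edge lie between those at its two endpoints.
\end{proof}

\begin{theorem}\label{thm:genus}
Let $U\subset T$ be a standard open subspace containing $T'$. There is a constant
$c_U$ such that, for every connected finite \'etale covering $Y\to X$ of degree
$n$, the curve $Y_U$ is connected, satisfies $|\chi(Y_U)|\le c_Un$, and has genus
at most $c_Un$.
\end{theorem}

\begin{proof}
Connectedness is Theorem~\ref{thm:connected}. The bound on $\chi$ follows from
\eqref{eq:RH} and Proposition~\ref{prop:slopes}, since $U$ has finitely many ends.
The genus is at most $1+|\chi(Y_U)|/2$.
\end{proof}

Such a $U$ exists because $\tau(T')$ is compact, and so Theorem~\ref{thm:B} is
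proved.

\begin{remark}\label{rem:disc}
The linear bound does not follow from the relative compactness of $U$ alone. Let
$C=\mathbb C_p$ and $n=p^r$ with $r\geq 2$, and choose $N\in\{r-1,r\}$ prime to
$p$. Consider the \'etale covering $Y\colon y^{n}=1+z^N$ of the open unit disc,
and let $U=\{|z|<|p|\}$.

The covering $y^n=1+w$ does not split over the disc $|w|<|p|^N$, since the
binomial series has radius of convergence $|p|^{r+1/(p-1)}$. So the preimage of
this disc consists of at most $n/2$ open discs. The curve $Y_U$ is the tame
covering $z^N=w$ of their union, totally ramified at the $n$ zeros of $w$. Hence
\[
-\chi(Y_U)\ge(N-1)n-\frac{Nn}{2}\ge\frac{(r-3)\,n}{2},
\]
which grows like $n\log n$.
\end{remark}

\end{document}
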